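\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\pt{\partial}

\begin{document}
\title[An elementary comparison of Steklov and Laplacian eigenvalues]{An elementary proof of the comparison between Steklov eigenvalues and boundary Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiong's inequalities between the Steklov eigenvalues of a convex domain in a Riemannian manifold and the Laplacian eigenvalues of its boundary, with the same hypotheses and the same constants. In a collar of the boundary the metric lies between a cone and a cylinder, and each inequality then reduces to one integral over an interval. The proof uses no Pohozaev identity, no harmonic functions and no elliptic regularity. The geometric facts about the collar are proved as well.
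\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\Omega$ is a bounded domain in a complete Riemannian manifold $(M^{n+1},g)$, $n\geq 1$. Its boundary $\Sigma$ is nonempty and of class $C^2$, with outward unit normal $\nu$. We write $0=\sigma_0<\sigma_1\leq\cdots$ for the eigenvalues of the Steklov problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\pt u}{\pt\nu}=\sigma u\ \text{ on }\Sigma,
\]
and $0=\lambda_0\leq\lambda_1\leq\cdots$ for those of $-\Delta_\Sigma$, both repeated according to multiplicity. Background can be found in the survey \cite{CGGS24}.

For smooth boundaries, pseudodifferential calculus shows that $\sigma_j-\sqrt{\lambda_j}$ is bounded. Provenzano and Stubbe \cite{PS19} found an explicit geometric bound for Euclidean domains, and Xiong obtained the following Riemannian version. Here $K_M$ is the sectional curvature of $M$, and $II(X,Y)=\langle\nabla_X\nu,Y\rangle$ is the second fundamental form of $\Sigma$.

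\begin{thm}[{\cite[Theorem 1]{Xio18}}]\label{thm1}
Suppose that one of the following holds, and define $\kappa$ accordingly:
\begin{enumerate}
\item $-a\leq K_M\leq 0$ and $0<\sqrt a\leq II\leq\kappa_+$, with $\kappa=\kappa_+$;
\item $0<K_M\leq a$ and $0\leq II\leq\kappa_+$, with $\kappa=\sqrt{a+\kappa_+^2}$.
\end{enumerate}
Then for every $j\geq 0$,
\begin{equation}\label{eq-main}
\lambda_j\leq\sigma_j^2+n\kappa\sigma_j,\qquad
\sigma_j\leq\frac{\kappa}{2}+\sqrt{\frac{\kappa^2}{4}+\lambda_j}.
\end{equation}
Consequently $|\sigma_j-\sqrt{\lambda_j}|\leq\max\{n/2,1\}\kappa$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{thm1}.

\begin{rem}
Colbois, Girouard and Hassannezhad \cite{CGH20} extended the comparison to general compact manifolds with boundary. Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP22} gave a streamlined account of the analytic part, with an unspecified constant, and traced it back to H\"ormander. The proofs in \cite{PS19,Xio18,CGH20,GKLP22} all apply a Pohozaev-type identity to harmonic functions, which requires their gradients to be square integrable on $\Sigma$. To reach the constants in \eqref{eq-main} that way, one also builds a vector field from the distance to $\Sigma$, estimates the eigenvalues of its derivative by Hessian comparison \cite{Kas82}, and quotes a lower bound for the rolling radius \cite{DL91}. That method also compares the norms of $\pt u/\pt\nu$ and $\nabla_\Sigma u$ on $\Sigma$, which ours does not.
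\end{rem}

We work directly with the Dirichlet energy. Normalize $\kappa=1$ and put $r=1-t$, where $t$ is the distance to $\Sigma$. The region $t<1$ is a collar, and on it
\[
dt^2+r^2g_\Sigma\ \leq\ g\ \leq\ dt^2+g_\Sigma .
\]
The second inequality in \eqref{eq-main} comes from the test functions $r^sf$, where $f$ is a function on $\Sigma$ and $s^2-s=\lambda_j$. The first comes from integrating $(r^n\phi^2)'$, where $\phi(t)$ is a Fourier coefficient of an arbitrary function. Apart from the Jacobi equation, the inverse function theorem and basic facts about $H^1$, we use only Parseval's identity and the min-max principle.

\begin{rem}
The ingredients have precedents. The closest is the work of Colbois, Girouard and Gittins \cite{CGG19}, who bound the Steklov eigenvalues of a hypersurface of revolution from below by expanding in Fourier modes and bounding the warping function below by $1-t$. Comparison of a collar with a cylinder also appears there; as noted in \cite{CGH20}, it usually controls only the ratio $\sigma_j/\sqrt{\lambda_j}$. Reduction to one-dimensional problems in tubular coordinates is standard in Robin asymptotics, see \cite{PP15}. A trace inequality in a collar replaces the Pohozaev identity in \cite{CCH26}, where $\sigma_j$ is compared with Neumann eigenvalues. Lemma \ref{lem1} below is a comparison of Rauch--Warner type \cite{War66,EH90}. Lemma \ref{lem2} is a form of Blaschke's rolling theorem \cite{DL91,How99}, proved by a variant of Klingenberg's first-contact argument \cite{Kli59}. What we add is the observation that keeping the powers of $r$ across the whole collar gives exactly \eqref{eq-main}, with no symmetry assumption.
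\end{rem}

Section \ref{sec2} constructs the collar. Section \ref{sec3} contains the two energy estimates, and Section \ref{sec4} deduces Theorem \ref{thm1}.

\section{Preliminaries}\label{sec2}

In both cases $\kappa>0$. Replacing $g$ by $\kappa^2g$ divides $\sigma_j$ and $\kappa_+$ by $\kappa$, and divides $\lambda_j$, $K_M$ and $a$ by $\kappa^2$. We may therefore assume from now on that $\kappa=1$. Put $b=0$ in Case (1) and $b=a$ in Case (2), so that
\[
K_M\leq b,\qquad \kappa_+^2+b=1 .
\]
For $x\in\Sigma$ and $t\in\R$ let
\[
\Phi(x,t)=\Phi_t(x)=\exp_x(-t\nu(x)),\qquad N=\pt_t\Phi .
\]
Both $\Phi$ and $N$ are $C^1$, because $\nu$ is $C^1$ and the geodesic flow is smooth. For $v\in T_x\Sigma$, the field $Y(t)=d\Phi_t(v)$ is the Jacobi field along $\Phi(x,\cdot)$ with $Y(0)=v$ and $Y'(0)=-\nabla_v\nu$. It is orthogonal to $N$.

\begin{lem}\label{lem1}
If $|v|=1$, then $y=|Y|$ satisfies $y'<0$ and $1-t\leq y\leq 1$ for $0<t<1$.
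\end{lem}

\begin{proof}
Identify $N^\perp$ with $T_x\Sigma$ by parallel transport and write $Y=Av$. Then $A''+\mathcal RA=0$, where $\mathcal R(t)$ is symmetric and its eigenvalues are sectional curvatures. Let $T\leq 1$ be maximal such that $A$ is invertible on $[0,T)$. On this interval $S=-A'A^{-1}$ solves
\[
S'=S^2+\mathcal R,\qquad S(0)=II,
\]
and so is symmetric. In Case (1),
\[
S'\geq S^2-a\geq 2\sqrt a\,(S-\sqrt a),
\]
so $e^{-2\sqrt at}(S-\sqrt a)$ is nondecreasing and $S\geq\sqrt a$. In Case (2), $S'>0$ and $S(0)\geq 0$. Either way $S>0$ on $(0,T)$, and hence $yy'=-\langle SY,Y\rangle<0$.

Next, $yy''+y'^2=|Y'|^2-\langle\mathcal RY,Y\rangle\geq y'^2-by^2$, that is, $y''+by\geq0$. Since $y'<0$, the quantity $y'^2+by^2$ is nonincreasing. Its initial value is $II(v,v)^2+b\leq 1$. Thus $-1\leq y'<0$ and $1-t\leq y\leq 1$ on $(0,T)$. This holds for every unit $v$, so if $T<1$ then $A(T)$ is invertible, contrary to maximality. Hence $T=1$.
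\end{proof}

Let $d$ denote the distance to $\Sigma$.

\begin{lem}\label{lem2}
The map $\Phi$ is a $C^1$ diffeomorphism from $\Sigma\times[0,1)$ onto $\{p\in\bar\Omega: d(p)<1\}$, and $d(\Phi(x,t))=t$ there.
\end{lem}

\begin{proof}
By Lemma \ref{lem1}, $\Phi$ is a local diffeomorphism near each point of $\Sigma\times[0,1)$. Recall that a local diffeomorphism which is injective on a compact set is injective on a neighbourhood of that set. So there is a largest $c\in(0,1]$ such that $\Phi$ is injective on $\Sigma\times[0,c)$.

Every $p\in\bar\Omega$ equals $\Phi(z,d(p))$, where $z\in\Sigma$ is a nearest point to $p$. For $0<t<c$ the geodesic $\Phi(x,t)$ cannot return to $\Sigma$, so it stays in $\Omega$. As $d(\Phi(x,t))\leq t$, injectivity and continuity give
\begin{equation}\label{eq-d}
d(\Phi(x,t))=t,\qquad 0\leq t\leq c .
\end{equation}
It remains to show that $c=1$.

Suppose $c<1$. Then $\Phi$ is not injective on $\Sigma\times[0,c]$, and by \eqref{eq-d} there is a point $p=\Phi(x_1,c)=\Phi(x_2,c)$ with $x_1\neq x_2$. For $i=1,2$ let $(\pi_i,\tau_i)$ be the local inverse of $\Phi$ sending $p$ to $(x_i,c)$. The gradient $\nabla\tau_i=N(\pi_i,\tau_i)$ is $C^1$, so $\tau_i$ is $C^2$. Its Hessian at $p$ is negative definite on $(\nabla\tau_i)^\perp$, because $\nabla^2\tau_i(Y,Y)=\langle Y',Y\rangle<0$ by Lemma \ref{lem1}.

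Take a unit vector $w\in T_pM$ orthogonal to $\nabla\tau_1$, with its sign chosen so that $\langle w,\nabla\tau_2\rangle\leq0$. At $\varepsilon=0$, each function $\tau_i(\exp_p\varepsilon w)$ has either a negative first derivative, or a zero first derivative and a negative second derivative. For small $\varepsilon>0$ the point $\exp_p\varepsilon w$ therefore has two distinct preimages in $\Sigma\times(0,c)$, a contradiction.
\end{proof}

\section{Energy estimates in the collar}\label{sec3}

We use $(x,t)\in\Sigma\times[0,1)$ as coordinates on the collar and put $r=1-t$. The symbols $\nabla_\Sigma$, $\int_\Sigma$ and $\|\cdot\|=\|\cdot\|_{L^2(\Sigma)}$ always refer to the fixed metric of $\Sigma$.

At a given $(x,t)$, choose an orthonormal basis $e_1,\dots,e_n$ of $T_x\Sigma$ whose images under $d\Phi_t$ are orthogonal. Their lengths $\mu_i$ lie in $[r,1]$ by Lemma \ref{lem1}. The volume density is $J=\mu_1\cdots\mu_n$, and $|\nabla u|^2=u_t^2+\sum_i\mu_i^{-2}(e_iu)^2$. Since $r^n\leq J\leq1$ and $r^{n-1}\leq J\mu_i^{-2}\leq r^{-2}$, we obtain
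\begin{equation}\label{eq-E}
r^nu_t^2+r^{n-1}|\nabla_\Sigma u|^2\ \leq\ |\nabla u|^2J\ \leq\ u_t^2+r^{-2}|\nabla_\Sigma u|^2 .
\end{equation}

Let $f_0,f_1,\ldots\in H^1(\Sigma)$ be an orthonormal basis of $L^2(\Sigma)$ consisting of eigenfunctions for $\lambda_0,\lambda_1,\dots$, and fix $j\geq0$.

\begin{prop}\label{prop1}
Let $s\geq1$ solve $s^2-s=\lambda_j$, and let $0<\varepsilon<1$. For $f\in\operatorname{span}\{f_0,\dots,f_j\}$, put $u=(r^s-\varepsilon)_+f$ in the collar and $u=0$ elsewhere. Then $u\in H^1(\Omega)$ and
\[
\int_\Omega|\nabla u|^2\leq s\|f\|^2 .
\]
\end{prop}

\begin{proof}
The function $u$ vanishes outside a compact part of the collar, so it lies in $H^1(\Omega)$ by Lemma \ref{lem2}. The right half of \eqref{eq-E} and the bound $\|\nabla_\Sigma f\|^2\leq\lambda_j\|f\|^2$ give
\[
\int_\Omega|\nabla u|^2\leq(s^2+\lambda_j)\|f\|^2\int_0^1r^{2s-2}\,dr=\frac{2s^2-s}{2s-1}\|f\|^2=s\|f\|^2 .\qedhere
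\]
\end{proof}

\begin{prop}\label{prop2}
Let $s\geq0$ solve $s^2+ns=\lambda_j$. Then every $u\in H^1(\Omega)$ satisfies
\[
\int_\Omega|\nabla u|^2\geq s\sum_{k\geq j}\Big(\int_\Sigma uf_k\Big)^2 .
\]
\end{prop}

\begin{proof}
Both sides are continuous on $H^1(\Omega)$, so we may assume that $u$ is the restriction of a smooth function on $M$. Then $\phi_k(t)=\int_\Sigma u(\cdot,t)f_k$ is $C^1$ on $[0,1]$. For $k\geq j$, using $-2s\phi_k\phi_k'\leq\phi_k'^2+s^2\phi_k^2$, $r\leq1$ and $s^2+ns\leq\lambda_k$, we get
\begin{align*}
s\phi_k(0)^2=-\int_0^1(sr^n\phi_k^2)'\,dt
&=\int_0^1\big(ns\,r^{n-1}\phi_k^2-2s\,r^n\phi_k\phi_k'\big)\,dt\\
&\leq\int_0^1\big(r^n\phi_k'^2+\lambda_kr^{n-1}\phi_k^2\big)\,dt .
\end{align*}
By Parseval's identity, $\sum_{k\geq0}\phi_k'^2=\|u_t\|^2$ and $\sum_{k\geq0}\lambda_k\phi_k^2=\|\nabla_\Sigma u\|^2$ for each $t$. Summing over $k\geq j$ and applying the left half of \eqref{eq-E} gives the claim.
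\end{proof}

\section{Proof of the main result}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
We keep the normalization $\kappa=1$ and use the min-max principle
\[
\sigma_j=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=j+1}}\ \sup_{0\neq u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_\Sigma u^2},
\]
where the quotient is $+\infty$ if the trace of $u$ vanishes.

Every $V$ of dimension $j+1$ contains some $u\neq0$ whose trace is orthogonal to $f_0,\dots,f_{j-1}$. By Proposition \ref{prop2}, its quotient is at least the nonnegative root $s$ of $s^2+ns=\lambda_j$. Thus $\sigma_j\geq s$, and $\lambda_j\leq\sigma_j^2+n\sigma_j$.

The functions in Proposition \ref{prop1} have traces $(1-\varepsilon)f$, so they form a space of dimension $j+1$. Using this space and letting $\varepsilon\to0$ gives $\sigma_j\leq\frac12+\sqrt{\frac14+\lambda_j}$.

This proves \eqref{eq-main}. The two inequalities imply $\sqrt{\lambda_j}\leq\sigma_j+n/2$ and $\sigma_j\leq\sqrt{\lambda_j}+1$, which is the last assertion.
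\end{proof}

\begin{thebibliography}{99}

\bibitem{CCH26} T.~Chakradhar, B.~Colbois and A.~Hassannezhad, \emph{Lower bounds for the low Steklov eigenvalues}, preprint (2026), arXiv:2605.30254.

\bibitem{CGG19} B.~Colbois, A.~Girouard and K.~Gittins, \emph{Steklov eigenvalues of submanifolds with prescribed boundary in Euclidean space}, J. Geom. Anal. \textbf{29} (2019), 1811--1834, arXiv:1711.06458.

\bibitem{CGGS24} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161, arXiv:2212.12528.

\bibitem{CGH20} B.~Colbois, A.~Girouard and A.~Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. \textbf{278} (2020), 108409, arXiv:1810.00711.

\bibitem{DL91} H.~Donnelly and J.~Lee, \emph{Domains in Riemannian manifolds and inverse spectral geometry}, Pacific J. Math. \textbf{150} (1991), 43--77.

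\bibitem{EH90} J.-H.~Eschenburg and E.~Heintze, \emph{Comparison theory for Riccati equations}, Manuscripta Math. \textbf{68} (1990), 209--214.

\bibitem{GKLP22} A.~Girouard, M.~Karpukhin, M.~Levitin and I.~Polterovich, \emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, J. Spectr. Theory \textbf{12} (2022), 195--225, arXiv:2102.06594.

\bibitem{How99} R.~Howard, \emph{Blaschke's rolling theorem for manifolds with boundary}, Manuscripta Math. \textbf{99} (1999), 471--483.

\bibitem{Kas82} A.~Kasue, \emph{A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold}, Japan. J. Math. (N.S.) \textbf{8} (1982), 309--341.

\bibitem{Kli59} W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{PP15} K.~Pankrashkin and N.~Popoff, \emph{Mean curvature bounds and eigenvalues of Robin Laplacians}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1947--1961, arXiv:1407.3087.

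\bibitem{PS19} L.~Provenzano and J.~Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory \textbf{9} (2019), 349--377, arXiv:1611.00929.

\bibitem{War66} F.~W.~Warner, \emph{Extension of the Rauch comparison theorem to submanifolds}, Trans. Amer. Math. Soc. \textbf{122} (1966), 341--356.

\bibitem{Xio18} C.~Xiong, \emph{Comparison of Steklov eigenvalues on a domain and Laplacian eigenvalues on its boundary in Riemannian manifolds}, J. Funct. Anal. \textbf{275} (2018), 3245--3258, arXiv:1704.02073.

\end{thebibliography}

\end{document}
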